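\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mfd}{\mathscr{M}}
\newcommand{\tc}{\mathcal{H}}
\newcommand{\st}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathcal{Z}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Sharp measure estimates]{Sharp Measure Estimates without a Ricci Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
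We remove the curvature hypothesis from the Alexandrov--Bakelman--Pucci measure estimate of Wang and Zhang and determine the cost of doing so. In finite effective dimension $N$, negative Ricci curvature contributes one additive term, its norm in the Lorentz space $L^{N/2,1}$. We find the best constant in front of this term on manifolds of every dimension; the extremal model is a cusp glued to a cone. For $N=\infty$ we obtain an estimate under exponential integrability, with the best exponent and the best range of integrability. No larger rearrangement invariant space can replace $L^{N/2,1}$, and in dimension at least four the Kato class cannot replace it either.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove an Alexandrov--Bakelman--Pucci (ABP) estimate that holds on every complete Riemannian metric-measure space and depends on the curvature in an optimal way. The starting point is the Measure Estimate of Wang and Zhang \cite[Thm.~1.2]{WZ}, which requires a pointwise lower bound on the Bakry--\'Emery Ricci curvature.

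Let $(\Mfd,g,\nu)$ be a complete connected manifold of dimension $n\ge2$, with distance $\rho$ and measure $\nu=e^{-V}\vol_g$, $V\in C^2$. Write $\Delta_\nu=\Delta-\langle\nabla V,\nabla\,\cdot\,\rangle$. Since the work of Cabr\'e \cite{Cab}, the ABP method on manifolds has rested on touching a function from below by paraboloids $-\frac a2\rho^2(\cdot,y)+\text{const}$.

\begin{defn}\label{contact set}
Let $\Omega\subset\Mfd$ be bounded and open, $u\in C(\overline\Omega)$, $a>0$, and let $E\subset\Mfd$ be compact and nonempty. A point $x\in\overline\Omega$ is a \emph{contact point with vertex} $y\in E$ if it minimizes $u+\frac a2\rho^2(\cdot,y)$ over $\overline\Omega$. The contact points form the \emph{contact set} $A$. The data are \emph{admissible} if $A\subset\Omega$ and $u$ is $C^2$ near $A$. We denote by $\Gamma$ the union of the minimizing geodesics from contact points to their vertices, and by $D$ the greatest length of such a geodesic.
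\end{defn}

For $K\ge0$ and $N\in[n,\infty]$, let $k_K(x)$ be the least nonnegative number with $\Ric_{N,\nu}\ge-(K+k_K(x))g$ at $x$. For $N<\infty$ put
\[
\|k\|_{L^{N/2,1}(\Gamma)}=\int_0^\infty\nu[\Gamma\cap\{k>s\}]^{2/N}\,ds,
\qquad
C_N=\frac1{N-1}\Bigl(1-\frac1N\Bigr)^{2/N}.
\]
The range $2<N<3$ occurs only for weighted surfaces, and there we set $C_N=1/(N-1)$ instead. Finally, $\st(t)=\sinh t/t$ and $\tc(t)=t\coth t$.

\begin{thm}[Measure Estimate]\label{main}
For all admissible data on any $(\Mfd,g,\nu)$ the following hold.

\smallskip
i) Let $N<\infty$, $K\ge0$, $\kappa=\sqrt{K/(N-1)}$ and $L=\min\{D+\diam A,\ (N/2)^{1/N}D\}$. Then
\begin{equation}\label{finite}
\nu[E]^{2/N}\le\Bigl(\int_A\D\,d\nu\Bigr)^{2/N}+C_N\cosh^4(\kappa D)\,L^2\,\|k_K\|_{L^{N/2,1}(\Gamma)},
\end{equation}
where
\[
\D=\st(\kappa D)^{N-1}\Bigl(\frac{1+(N-1)\tc(\kappa D)}N+\frac{\Delta_\nu u}{Na}\Bigr)_+^N .
\]
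In particular, for $K=0$,
\begin{equation}\label{flat}
\nu[E]^{2/N}\le\Bigl(\int_A\Bigl(1+\frac{\Delta_\nu u}{Na}\Bigr)_+^Nd\nu\Bigr)^{2/N}+C_NL^2\,\|k_0\|_{L^{N/2,1}(\Gamma)}.
\end{equation}

ii) Let $N=\infty$ and $\Z_\omega=\int_\Gamma\exp(D^2k_0/\omega^2)\,d\nu$. Then for $0<\omega<\pi/2$,
\begin{equation}\label{infinite}
\nu[E]\le\Z_\omega^{\,1-\cos\omega}\Bigl(\int_A\exp\Bigl\{\frac{\tan\omega}{\omega}\,\frac{\Delta_\nu u}a\Bigr\}d\nu\Bigr)^{\cos\omega}.
\end{equation}
\end{thm}

\begin{rem}
The theorem contains \cite[Thm.~1.2]{WZ}. There $D\le2r$, and the bound $\Ric_{N,\nu}\ge-Kg$ is used along $\Gamma$, so the last term of \eqref{finite} vanishes. The function $\D$ is at most the integrand of \cite{WZ}, because $m\log\st(c/\sqrt m)$ and $m(\tc(c/\sqrt m)-1)$ are nondecreasing in $m$. For $N=\infty$ and $k_0\le K$, letting $\omega\to0$ in \eqref{infinite} gives their bound $\nu[E]\le\int_A\exp(2r^2K+\Delta_\nu u/a)\,d\nu$.
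\end{rem}

No smallness, non-collapsing or doubling is assumed, and \eqref{flat} is scale invariant. We may therefore let $E$ exhaust the manifold.

\begin{cor}\label{iso}
Let $\Mfd$ be noncompact, $N<\infty$, $k_0\in L^{N/2,1}(\Mfd)$ and $\Theta=\limsup_{r\to\infty}r^{-N}\nu[B_r(o)]$. Every bounded domain $\Omega$ with smooth boundary satisfies
\[
\int_{\partial\Omega}e^{-V}\ge N\Bigl(\Theta^{2/N}-C_N\|k_0\|_{L^{N/2,1}(\Mfd)}\Bigr)_+^{1/2}\,\nu[\Omega]^{1-1/N}.
\]
\end{cor}

\begin{rem}
For $k_0=0$ this is Brendle's inequality \cite{Bre} (see \cite{BK} for weights). On a complete plane with integrable Gauss curvature $G$ one has $2\Theta=2\pi-\int G$, and the corollary becomes $|\partial\Omega|^2\ge2(2\pi-\int_\Mfd G_+)|\Omega|$, the global form of Huber's inequality \cite{Hub}.
\end{rem}

The next theorem says in which sense Thm.~\ref{main} is best possible. In ii) and iii) we take $\nu=\vol_g$ and $N=n$, and we call
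\[
\nu[E]^{2/n}-\Bigl(\int_A\Bigl(1+\frac{\Delta u}{na}\Bigr)_+^nd\nu\Bigr)^{2/n}
\]
the \emph{excess} of the data. The constant $c_n>0$ depends only on $n$.

\begin{thm}[Optimality]\label{optimal}
i) Let $N=n\ge2$, or $3\le n\le N<\infty$. Then $C_N$ cannot be decreased in \eqref{flat} or in Cor.~\ref{iso}.

\smallskip
ii) Let $f\ge0$ be a radially nonincreasing function on the unit ball of $\R^n$ with $f\notin L^{n/2,1}$, and let $\epsilon>0$. There is a complete metric on $\R^n$ with $\nu[k_0>s]\le|\{\epsilon f>s\}|$ for all $s>0$, which carries admissible data with $D\le3$ and excess at least $c_n$. In particular, $L^{n/2}$ cannot replace $L^{n/2,1}$ when $n\ge3$.

\smallskip
iii) Let $n\ge4$ and $\epsilon>0$. There is a complete metric on $\R^n$ with Kato constant $\sup_x\int_0^1e^{t\Delta}k_0(x)\,dt<\epsilon$, which carries admissible data with $D\le2$ and excess at least $c_n$.

\smallskip
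iv) Let $N=\infty$ and $c,\omega>0$, and put $I=\int_A\exp(c\Delta_\nu u/a)\,d\nu$. Consider admissible data with $D=1$ and $\Z_\omega\le2$. If $\omega\le\pi/2$ and $\theta>\cos\omega$, then $\nu[E]/I^\theta$ is unbounded over such data. If $\omega>\pi/2$, then $I$ can tend to $0$ while $\nu[E]>0$ stays fixed.
\end{thm}

\begin{rem}
Two questions remain open. We do not know whether $L$ can be replaced by $D$ when $N>2$; one always has $D\le L\le e^{1/(2e)}D$, where $e^{1/(2e)}<1.21$. We also do not determine the best constant on weighted surfaces, that is, for $n=2<N$.
\end{rem}

The estimate of \cite{WZ} has been extended to $\mathrm{RCD}$ spaces by Mondino and Semola \cite{MS} and by Gigli \cite{Gig}, and with explicit model constants by Han \cite{Han}. Brendle \cite{Bre} derived sharp Sobolev inequalities by the same method; see also \cite{IRV}. The ABP estimates in these papers assume a uniform lower Ricci bound. Comparison geometry with the negative curvature in $L^p$, $p>n/2$, was developed by Gallot \cite{Gal}, Petersen and Wei \cite{PW}, and Dai, Wei and Zhang \cite{DWZ}, among others. It is known that an $L^{n/2}$ bound alone does not control volumes \cite{Gal,Car}. The work closest to ours is that of Ketterer \cite{Ket}, who controls displacement convexity by the $L^p$ norm of the negative curvature, again for $p>n/2$.

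Our proof keeps the area formula argument of \cite{Cab,WZ}. We also split off the direction of motion from the Jacobian, a familiar idea in optimal transport (\cite[Ch.~14]{Vil}, \cite{CM,Ket}). Two further steps give the sharp constant. First, we stop all geodesics at a common distance from their vertices. The resulting map is injective, and the longitudinal factor of its Jacobian does not depend on that distance. This lets us integrate the curvature along all the geodesics, although they may cross. Second, we replace Sturm comparison by a sharp Lorentz-space inequality for the transversal factor.

The paper is organized as follows. \S\ref{notations} fixes notation. \S\ref{contact} treats contact sets and \S\ref{jacobi} the Jacobi determinant. The one-dimensional inequality is proved in \S\ref{ode}. Thm.~\ref{main} and Cor.~\ref{iso} are proved in \S\ref{measure}, and Thm.~\ref{optimal} in \S\ref{examples}.

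\section{Notations and Constants}\label{notations}

$\bullet$ \textit{Curvature.} As usual, $\Ric_{N,\nu}=\Ric+\nabla^2V-\frac{dV\otimes dV}{N-n}$. The last term is omitted if $N=\infty$. If $N=n$ it is omitted as well, and $V$ is constant. The function $k_K$ is continuous. Along a geodesic $\gamma$ we write $R$ for the Jacobi operator, so that Jacobi fields satisfy $Y''+RY=0$ and $\tr R=\Ric(\gamma',\gamma')$.

\smallskip
$\bullet$ \textit{Jacobians.} The $\nu$-Jacobian of a $C^1$ map $G$ is $|\det dG(x)|\,e^{V(x)-V(G(x))}$.

\smallskip
$\bullet$ \textit{Norms.} For a measure $\mu$ and $f\ge0$ we write $\|f\|_\mu=\int_0^\infty\mu[f>s]^{2/N}ds$.

\smallskip
$\bullet$ \textit{Constants.} For $N<\infty$ we put $m=N-1$ and
\[
Q=N^{2/N}C_N=\begin{cases}m^{2/N}/m,&N=2\text{ or }N\ge3,\\ N^{2/N}/m,&2<N<3.\end{cases}
\]
In all cases $2^{2/N}/N\le Q$.

\smallskip
$\bullet$ \textit{Normalization.} Replacing $u$ by $u/a$, we assume $a=1$ until Thm.~\ref{main} has been proved.

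\section{Contact Sets and Injectivity}\label{contact}

Fix admissible data. The set $A$ is compact. Near $A$ define
\[
F_t(x)=\exp_x(t\nabla u(x)),\qquad F=F_1,\qquad\lambda(x)=|\nabla u(x)|,
\]
and let $J$ be the $\nu$-Jacobian of the $C^1$ map $F$. The first lemma is standard; we argue as in \cite{Bre}.

\begin{lem}\label{variation}
Let $x\in A$ have vertex $y$. Then $t\mapsto F_t(x)$, $0\le t\le1$, is the only minimizing geodesic from $x$ to $y$. In particular $y=F(x)$, $\rho(x,y)=\lambda(x)$ and $F(A)=E$. Every piecewise smooth field $Y$ along this geodesic with $Y(1)=0$ satisfies
\begin{equation}\label{index}
\nabla^2u(Y(0),Y(0))+\int_0^1\bigl(|Y'|^2-\langle RY,Y\rangle\bigr)dt\ge0 .
\end{equation}
Moreover, $dF_t(x)$ is invertible for $0\le t<1$.
\end{lem}

\begin{proof}
Any minimizing geodesic from $x$ to $y$ minimizes $u(c(0))+\frac12\int_0^1|c'|^2$ among paths with $c(0)\in\Omega$ and $c(1)=y$. The first variation gives $c'(0)=\nabla u(x)$, and the second gives \eqref{index}.

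Suppose $dF_{t_0}(x)\xi=0$ with $0<t_0<1$. Let $Y(t)=dF_t(x)\xi$ for $t\le t_0$, and $Y=0$ afterwards. On $[0,t_0]$ this is a Jacobi field with $Y'(0)=\nabla^2u\,\xi$, so the form \eqref{index} vanishes on $Y$. As the form is nonnegative, $Y$ lies in its kernel. Testing against fields supported near $t_0$ gives $Y'(t_0-)=0$. Hence $\xi=0$.
\end{proof}

By the inverse function theorem, $A\cap\{J>0\}$ is a union of compact sets $A_1,A_2,\dots$ on each of which $F$ is injective. Put
\[
A_*=\bigcup_i\Bigl(A_i\setminus F^{-1}\bigl(F(A_1\cup\dots\cup A_{i-1})\bigr)\Bigr).
\]
Then $F$ is injective on the Borel set $A_*$, and $E\setminus F(A_*)\subset F(A\cap\{J=0\})$. By the area formula,
\begin{equation}\label{area}
\nu[E]=\int_{A_*}J\,d\nu .
\end{equation}
Where $\lambda>0$, set $e=\nabla u/\lambda$ and
\[
\gamma_x(t)=\exp_x(te(x)),\qquad G_\beta(x)=\gamma_x(\lambda(x)-\beta).
\]
Thus $G_\beta$ stops each geodesic at distance $\beta$ from its vertex, and $G_0=F$.

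\begin{lem}\label{injective}
For $0\le t\le1$, the map $F_t$ is injective on $A_*$. For $\beta\ge0$, the map $G_\beta$ is injective on $A_*\cap\{\lambda>\beta\}$.
\end{lem}

\begin{proof}
Let $x,x'\in A_*$ have vertices $y,y'$ at distances $\lambda,\lambda'$. If $G_\beta(x)=G_\beta(x')$, then $\rho(x,y')\le\lambda$ and $\rho(x',y)\le\lambda'$. If $F_t(x)=F_t(x')$, then $\rho(x,y')\le t\lambda+(1-t)\lambda'$ and $\rho(x',y)\le t\lambda'+(1-t)\lambda$. In both cases
\[
\rho^2(x,y')+\rho^2(x',y)\le\lambda^2+\lambda'^2 .
\]
This forces equality in the two contact inequalities
\[
u(x)+\tfrac12\lambda^2\le u(x')+\tfrac12\rho^2(x',y),\qquad
u(x')+\tfrac12\lambda'^2\le u(x)+\tfrac12\rho^2(x,y').
\]
So $x'$ is a contact point with vertex $y$. By Lem.~\ref{variation}, $F(x')=F(x)$, and therefore $x=x'$.
\end{proof}

\section{Factorization of the Jacobi Determinant}\label{jacobi}

In this section and the next, $N<\infty$.

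\begin{prop}\label{factor}
Let $x\in A_*$ with $\lambda=\lambda(x)>0$, and put $\ell(x)=1+\nabla^2u(e,e)$. Then $\ell(x)>0$, and the $\nu$-Jacobian of $G_\beta$ at $x$ equals
\[
\ell(x)\,\phi_x(\lambda-\beta)^m\qquad(0\le\beta\le\lambda),
\]
where $\phi_x\in C^2[0,\lambda]$ is positive and satisfies
\begin{equation}\label{phi}
m\phi_x''\le(K+k_K\circ\gamma_x)\phi_x,\qquad\phi_x(0)=1,\qquad m\lambda\phi_x'(0)\le\Delta_\nu u(x)+1-\ell(x).
\end{equation}
\end{prop}

\begin{proof}
Write $H=\nabla^2u(x)$ and $\gamma=\gamma_x$. Complete $e$ to an orthonormal basis by $e_1,\dots,e_{n-1}$, and transport this basis along $\gamma$. Let $Y$ be a normal field on $[0,\lambda]$ with $Y(\lambda)=0$ and $Y(0)=\xi$. Written in arclength and applied to $Y+c(1-t/\lambda)\gamma'$, inequality \eqref{index} gives, for all $c\in\R$,
\begin{equation}\label{index2}
\ell c^2+2cH(e,\xi)+H(\xi,\xi)+\lambda\int_0^\lambda\bigl(|Y'|^2-\langle RY,Y\rangle\bigr)dt\ge0 .
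\end{equation}
Hence $\ell\ge0$, and $\ell=0$ implies $e+He=0$.

For $w\in T_x\Mfd$ let $X_w$ be the Jacobi field with $X_w(0)=w$ and $X_w'(0)=\nabla_we=(Hw)^\perp/\lambda$. Its tangential component is constant, and $d\lambda(w)=H(e,w)$. Therefore
\begin{equation}\label{dG}
dG_\beta(w)=X_w^\perp(\lambda-\beta)+\langle e+He,w\rangle\,\gamma'(\lambda-\beta).
\end{equation}
Since $J(x)>0$, the case $\beta=0$ shows that $\ell>0$.

Put $h_i=H(e,e_i)$ and $w_i=e_i-(h_i/\ell)e$. The basis $e,w_1,\dots,w_{n-1}$ has determinant one. The tangential term of \eqref{dG} is $\ell\gamma'$ for $w=e$ and vanishes for $w=w_i$. Thus $\det dG_\beta=\ell\det X(\lambda-\beta)$, where the matrix $X$ has columns $X_{w_i}^\perp$ and solves
\[
X''+RX=0,\qquad X(0)=\mathrm{Id},\qquad X'(0)=S,\qquad S_{ij}=\frac1\lambda\Bigl(H_{ij}-\frac{h_ih_j}\ell\Bigr).
\]
Minimizing \eqref{index2} over $c$ gives $S(\xi,\xi)+\int_0^\lambda(|Y'|^2-\langle RY,Y\rangle)\ge0$. As in Lem.~\ref{variation}, it follows that $X$ is invertible on $[0,\lambda)$. It is invertible at $\lambda$ because $J(x)>0$.

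Define $\phi_x^m=e^{V(x)-V\circ\gamma}\det X$ and $p=m\log\phi_x$. The matrix $U=X'X^{-1}$ is symmetric and satisfies $U'+U^2+R=0$. We have $p'=\tr U-(V\circ\gamma)'$, and by Cauchy--Schwarz
\[
p''\le-\frac{(\tr U)^2}{n-1}-\frac{((V\circ\gamma)')^2}{N-n}-\Ric_{N,\nu}(\gamma',\gamma')\le-\frac{p'^2}m+K+k_K\circ\gamma ,
\]
the second term being absent if $N=n$. This is the differential inequality in \eqref{phi}. Finally,
\[
\lambda p'(0)=\lambda\tr S-\langle\nabla V,\nabla u\rangle\le\Delta_\nu u-H(e,e).\qedhere
\]
\end{proof}

For $x$ as above, define a measure on $[0,\lambda(x)]$ by
\[
d\mu_x=\lambda(x)^{m-1}(\lambda(x)-t)\,\phi_x(t)^m\,dt .
\]
The next lemma bounds how much all the geodesics together can use a given set.

\begin{lem}\label{packing}
For every Borel set $U\subset\Mfd$,
\[
\int_{A_*\cap\{\lambda>0\}}\ell(x)\,\mu_x[\gamma_x^{-1}(U)]\,d\nu(x)\le\frac{L^N}N\,\nu[U\cap\Gamma].
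\]
\end{lem}

\begin{proof}
With $\beta=\lambda-t$, the left side equals
\[
\int_0^D\beta\int_{A_*\cap\{\lambda>\beta\}}\lambda(x)^{m-1}\,\mathbf 1_U(G_\beta(x))\,\ell(x)\phi_x(\lambda(x)-\beta)^m\,d\nu(x)\,d\beta .
\]
Let $p=G_\beta(x)\in\Gamma$, $d(p)=\dist(p,A)$ and $\delta=\diam A$. From $\lambda(x)=\beta+\rho(x,p)$ we get
\[
\beta+d(p)\le\lambda(x)\le\min\{D,\beta+d(p)+\delta\}.
\]
By Lem.~\ref{injective} and Prop.~\ref{factor} we may change variables from $x$ to $p$ for each $\beta$. The left side is then at most
\[
\int_{U\cap\Gamma}\int_0^{D-d(p)}\beta\min\{D,\beta+d(p)+\delta\}^{m-1}\,d\beta\,d\nu(p).
\]
The inner integral is at most $D^N/2$. It is also at most $\int_0^{D-d(p)}(\beta+d(p)+\delta)^md\beta\le(D+\delta)^N/N$.
\end{proof}

\section{A Sharp ODE Comparison}\label{ode}

We now estimate solutions of \eqref{phi}. The difficulty is that the curvature is measured against a weight containing the solution itself. The first lemma deals with this by rearrangement, and it is the source of the sharp constant.

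\begin{lem}\label{rearrange}
Let $f\ge0$ be a bounded Borel function on $(0,B)$ and let $Z_0\ge0$. Suppose that $Z(b)=Z_0+\frac1m\int_0^bf$ is positive for $b>0$, and let $d\sigma=\frac12b^{(m-1)/2}Z^{-1/2}db$. Then
\[
Z(B)^{m/N}-Z_0^{m/N}\le Q\|f\|_\sigma .
\]
\end{lem}

\begin{proof}
If $N=2$, then $\|f\|_\sigma=\int f\,d\sigma$ and equality holds. Put $b_s=|\{f>s\}|$. If $2<N<3$, then $\sigma[f>s]\ge Z(B)^{-1/2}b_s^{N/2}/N$, so
\[
Q\|f\|_\sigma\ge Z(B)^{-1/N}(Z(B)-Z_0)\ge Z(B)^{m/N}-Z_0^{m/N}.
\]

Let $N\ge3$. Let $f^*$ be the decreasing rearrangement of $f$, and $Z_*(b)=Z_0+\frac1m\int_0^bf^*$. Then $Z\le Z_*$, with equality at $B$. Since $Z_*$ is concave and nonnegative, $b/Z_*(b)$ is nondecreasing. Define
\[
W(b)=\frac12\int_0^br^{(m-2)/2}\Bigl(\frac r{Z_*(r)}\Bigr)^{1/2}dr .
\]
As $m\ge2$, the function $W'$ is nondecreasing, and it is at most the density of $\sigma$. Hence $\sigma[f>s]\ge W(b_s)$. The monotonicity of $r/Z_*(r)$ also gives $mW(b)\le b^{N/2}Z_*(b)^{-1/2}$. Since $2/N-1<0$, this implies
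\[
Q\,(W^{2/N})'=\frac2N(mW)^{2/N-1}W'\ge\frac1NZ_*^{-1/N}.
\]
Therefore
\[
Q\|f\|_\sigma\ge\frac1N\int_0^\infty\!\!\int_0^{b_s}Z_*^{-1/N}db\,ds=\frac1N\int_0^Bf^*Z_*^{-1/N}db=Z(B)^{m/N}-Z_0^{m/N}.\qedhere
\]
\end{proof}

\begin{lem}\label{chord}
Let $w\in C^1[0,T]$ be positive, nondecreasing and convex. For $0\le t\le T$,
\[
\int_0^t2(T-r)\,w(r)\bigl(w(r)+(T-r)w'(r)\bigr)dr\le T^2w(t)^2 .
\]
\end{lem}

\begin{proof}
By scaling, assume $T=1$ and $w(t)=1$. Put $b=1-t$ and $c=w(0)$; both lie in $[0,1]$. The left side equals $b^2-c^2+4\int_0^t(1-r)w^2dr$. Bounding $w$ by its chord on $[0,t]$, we find that this is at most
\[
b^2-c^2+\frac{1-b}3\bigl(3c^2+2c+1+b(c^2+2c+3)\bigr)=\frac{1+2(b+c)(1-bc)-b^2c^2}3 .
\]
Since $b+c\le1+bc$, the last expression is at most $1-b^2c^2$.
\end{proof}

\begin{prop}\label{ode0}
Let $\phi\in C^2[0,\lambda]$ be positive, let $q\ge0$ be continuous, and suppose $m\phi''\le q\phi$. With $d\mu=\lambda^{m-1}(\lambda-t)\phi^mdt$,
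\[
\phi(\lambda)^{2m/N}\le\bigl(\phi(0)+\lambda\phi'(0)\bigr)_+^{2m/N}+Q\|q\|_\mu .
\]
\end{prop}

\begin{proof}
Put $\alpha=2m/N\ge1$ and $z=\phi+(\lambda-t)\phi'$, so that $mz'\le(\lambda-t)q\phi$. Let $t_*$ be the last point at which $\phi$ attains its minimum $\phi_*$. Then $z(t_*)\ge\phi_*$, with equality if $t_*>0$. Let $\theta=(1-t_*/\lambda)^2$, and let $\mu_1,\mu_2$ be the restrictions of $\mu$ to $[0,t_*]$ and $[t_*,\lambda]$. We shall prove
\begin{align}
z(t_*)^\alpha&\le z(0)_+^\alpha+Q(1-\theta)^{1-2/N}\|q\|_{\mu_1},\label{before}\\
\phi(\lambda)^\alpha&\le z(t_*)^\alpha+Q\,\theta^{1-2/N}\|q\|_{\mu_2}.\label{after}
\end{align}
The proposition follows by adding these, because for each $s$ H\"older's inequality gives
\[
(1-\theta)^{1-2/N}\mu_1[q>s]^{2/N}+\theta^{1-2/N}\mu_2[q>s]^{2/N}\le\mu[q>s]^{2/N}.
\]

\textit{Proof of \eqref{before}.} We may assume $t_*>0$. The Lipschitz function $\zeta=\min\{z_+,\phi_*\}$ satisfies $\zeta\le\phi$, $\zeta(0)\le z(0)_+$ and $\zeta(t_*)=z(t_*)$. Almost everywhere, $(\zeta^\alpha)'\le\frac2N(\lambda-t)q\phi^\alpha$. By H\"older's inequality,
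\begin{align*}
\int_{[0,t_*]\cap\{q>s\}}(\lambda-t)\phi^\alpha dt
&\le\bigl(\lambda^{1-m}\mu_1[q>s]\bigr)^{2/N}\Bigl(\frac{(1-\theta)\lambda^2}2\Bigr)^{1-2/N}\\
&=\Bigl(\frac{1-\theta}2\Bigr)^{1-2/N}\mu_1[q>s]^{2/N}.
\end{align*}
Integrating in $s$ gives \eqref{before} with the constant $2^{2/N}/N\le Q$.

\smallskip
\textit{Proof of \eqref{after}.} We may assume $t_*<\lambda$. Then $\phi_1:=\phi(\lambda)>\phi_*$ and $v_0:=\phi'(t_*)\ge0$. We first replace $\phi$ by a convex function which rises from $\phi_*$ to $\phi_1$ at least as fast.

For $\phi_*<\eta<\phi_1$ let $\tau(\eta)$ be the last time at which $\phi=\eta$. Then $\phi>\eta$ on $(\tau(\eta),\lambda]$, and $\tau$ is strictly increasing with values in $(t_*,\lambda)$. Put
\[
\hat q=q\circ\tau,\qquad v(\eta)=\Bigl(v_0^2+\frac2m\int_{\phi_*}^\eta\xi\,\hat q(\xi)\,d\xi\Bigr)^{1/2}.
\]
We claim that $\phi'(\tau(\eta))\le v(\eta)$. If the left side is positive, let $(t',\tau(\eta)]$ be the largest interval of this form in $(t_*,\lambda)$ on which $\phi'>0$. Then $0\le\phi'(t')\le v_0$, and $t=\tau(\phi(t))$ on this interval. Integrating $(\phi'^2)'\le\frac2mq\phi\phi'$ over it proves the claim.

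The monotone function $\tau$ is differentiable almost everywhere, and $\phi'(\tau)\tau'=1$ at such points. Hence the nondecreasing function $v$ is positive for $\eta>\phi_*$, and $1/v\le\tau'$ almost everywhere. Consequently
\[
\beta(\eta):=\int_\eta^{\phi_1}\frac{d\xi}{v(\xi)}\le\lambda-\tau(\eta),\qquad T:=\beta(\phi_*)\le\lambda-t_*=\lambda\sqrt\theta .
\]
Define $w:[0,T]\to[\phi_*,\phi_1]$ by $\beta(w(t))=T-t$. Since $w'=v(w)$, the function $w$ is $C^1$, increasing and convex. Set
\[
\hat z(\eta)=\eta+\beta(\eta)v(\eta),\qquad b(\eta)=\int_{\phi_*}^\eta\frac{2\beta(\xi)\,\xi\,\hat z(\xi)}{v(\xi)}\,d\xi .
\]
Substituting $\xi=w(r)$ and using Lem.~\ref{chord}, we obtain $b(\eta)\le T^2\eta^2$.

We have $\hat z'=\beta v'=\beta\eta\hat q/(mv)$ almost everywhere. So in the variable $b$ the function $Z=\hat z^2$ satisfies $dZ/db=\hat q/m$, and Lem.~\ref{rearrange} applies with $f=\hat q$. Its measure satisfies
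\[
d\sigma=b^{(m-1)/2}\,\frac{\beta\eta}v\,d\eta\le T^{m-1}\bigl(\lambda-\tau(\eta)\bigr)\,\phi(\tau(\eta))^m\,\tau'(\eta)\,d\eta .
\]
For an increasing $\tau$ and a Borel function $h\ge0$ one has $\int h(\tau)\tau'\,d\eta\le\int h\,dt$. Therefore $\sigma[\hat q>s]\le\theta^{(m-1)/2}\mu_2[q>s]$, and so $\|\hat q\|_\sigma\le\theta^{1-2/N}\|q\|_{\mu_2}$. Finally, $\hat z(\phi_1)=\phi(\lambda)$ and $\hat z(\phi_*)=\phi_*+Tv_0\le z(t_*)$. Thus Lem.~\ref{rearrange} gives \eqref{after}.
\end{proof}

\begin{cor}\label{odeK}
If instead $m\phi''\le(K+q)\phi$ and $\kappa=\sqrt{K/m}$, then
\[
\phi(\lambda)^{2m/N}\le\Bigl(\st(\kappa\lambda)\bigl[\tc(\kappa\lambda)\phi(0)+\lambda\phi'(0)\bigr]\Bigr)_+^{2m/N}+Q\cosh^4(\kappa\lambda)\,\|q\|_\mu .
\]
\end{cor}

\begin{proof}
Let $\kappa>0$ and $\beta=\lambda-t$. Put
\[
\tilde\lambda=\frac{\tanh\kappa\lambda}\kappa,\qquad\tilde t=\tilde\lambda-\frac{\tanh\kappa\beta}\kappa,\qquad\tilde\phi(\tilde t)=\frac{\phi(t)}{\cosh\kappa\beta}.
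\]
Differentiation gives $\tilde\phi'=\phi'\cosh\kappa\beta+\kappa\phi\sinh\kappa\beta$ and $\tilde\phi''=(\phi''-\kappa^2\phi)\cosh^3\kappa\beta$. Hence $m\tilde\phi''\le\cosh^4(\kappa\lambda)\,q\tilde\phi$, $\tilde\phi(\tilde\lambda)=\phi(\lambda)$, and
\[
\tilde\phi(0)+\tilde\lambda\tilde\phi'(0)=\phi(0)\cosh\kappa\lambda+\phi'(0)\frac{\sinh\kappa\lambda}\kappa .
\]
Moreover $\tilde\lambda^{m-1}(\tilde\lambda-\tilde t)\tilde\phi^m\,d\tilde t\le d\mu$, factor by factor. Now apply Prop.~\ref{ode0} to $\tilde\phi$.
\end{proof}

\section{Proof of the Measure Estimate}\label{measure}

\begin{proof}[Proof of Thm.~\ref{main} i)]
Let $x\in A_*$ with $\lambda>0$. By Prop.~\ref{factor}, $J=\ell\,\phi_x(\lambda)^m$. The weighted arithmetic-geometric mean inequality, together with $\lambda\le D$, gives
\[
\ell\,\st(\kappa\lambda)^m\Bigl(\tc(\kappa\lambda)+\frac{\Delta_\nu u+1-\ell}m\Bigr)_+^m\le\st(\kappa\lambda)^m\Bigl(\frac{1+m\tc(\kappa\lambda)+\Delta_\nu u}N\Bigr)_+^N\le\D .
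\]
Apply Cor.~\ref{odeK} to \eqref{phi} and multiply by $\ell^{2/N}$. This yields
\begin{equation}\label{pointwise}
J(x)^{2/N}\le\D(x)^{2/N}+Q\cosh^4(\kappa D)\int_0^\infty\bigl(\ell(x)\,\mu_x[k_K\circ\gamma_x>s]\bigr)^{2/N}ds .
\end{equation}
If $\lambda(x)=0$, then $F(x)=x$, $dF=\mathrm{Id}+\nabla^2u\ge0$ and $\Delta_\nu u=\Delta u$ at $x$. So $J\le(1+\Delta u/n)^n\le(1+\Delta u/N)^N\le\D$, and \eqref{pointwise} holds without its last term.

Take the $L^{N/2}(A_*,\nu)$ norm of \eqref{pointwise}. By \eqref{area}, Minkowski's integral inequality and Lem.~\ref{packing} with $U=\{k_K>s\}$,
\[
\nu[E]^{2/N}\le\Bigl(\int_A\D\,d\nu\Bigr)^{2/N}+Q\cosh^4(\kappa D)\int_0^\infty\Bigl(\frac{L^N}N\nu[\Gamma\cap\{k_K>s\}]\Bigr)^{2/N}ds .
\]
Since $QN^{-2/N}=C_N$, this is \eqref{finite}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{main} ii)]
For $x\in A_*$ let $j_x(t)$ be the logarithm of the $\nu$-Jacobian of $F_t$ at $x$. It is finite on $[0,1]$, by Lem.~\ref{variation} and because $J(x)>0$. The Riccati equation, now for the full $n\times n$ Jacobi matrix \cite[Ch.~14]{Vil}, gives
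\[
j_x(0)=0,\qquad j_x'(0)=\Delta_\nu u(x),\qquad j_x''\le-\Ric_{\infty,\nu}(\partial_tF_t,\partial_tF_t)\le D^2k_0(F_t(x)).
\]
We may assume $\nu[E]>0$. Take a compact set $A'\subset A_*$ with $v:=\int_{A'}J\,d\nu>0$, and let $P$ be the probability measure $v^{-1}J\,\nu|_{A'}$. Define
\[
h(t)=\log\frac{\Z_\omega}v+\int\bigl(j_x(1)-j_x(t)\bigr)dP(x).
\]
By Jensen's inequality and the injectivity of $F_t$,
\[
\int\Bigl(\frac{D^2}{\omega^2}k_0\circ F_t+j_x(t)-j_x(1)+\log v\Bigr)dP\le\log\int_{A'}e^{D^2k_0\circ F_t/\omega^2}e^{j_x(t)}d\nu\le\log\Z_\omega .
\]
This says that $D^2\int k_0\circ F_t\,dP\le\omega^2h(t)$. Hence $h''+\omega^2h\ge0$. Multiplying by $\sin(\omega(1-t))$ and integrating over $[0,1]$, we get
\[
h(1)\ge\cos\omega\,\bigl(h(0)+c\,h'(0)\bigr),\qquad c=\frac{\tan\omega}\omega .
\]
Here $h(1)=\log(\Z_\omega/v)$. By Jensen's inequality once more,
\[
h(0)+c\,h'(0)=\log\Z_\omega-\int\bigl(c\Delta_\nu u-j_x(1)+\log v\bigr)dP\ge\log\Z_\omega-\log\int_Ae^{c\Delta_\nu u}d\nu .
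\]
Thus $v$ is at most the right side of \eqref{infinite}. By \eqref{area}, the supremum of $v$ over all $A'$ is $\nu[E]$.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{iso}]
We use the Neumann problem as in \cite{Bre}. Put $P=\int_{\partial\Omega}e^{-V}$, and let $u\in C^2(\overline\Omega)$ solve $\Delta_\nu u=P/\nu[\Omega]$ with outer normal derivative $1$. Fix $r_0$ with $\overline\Omega\subset B_{r_0}(o)$. For $r>r_0$ take $a=1/r$ and $E=\overline B_{r-r_0}(o)$.

For $y\in E$ we have $\rho(\cdot,y)<r$ on $\overline\Omega$. So $u+\rho^2(\cdot,y)/(2r)$ decreases along the inner normal at each boundary point, and the data are admissible. Also $L\le r+\diam\Omega$. By \eqref{flat},
\[
\nu[B_{r-r_0}(o)]^{2/N}\le\nu[\Omega]^{2/N}\Bigl(1+\frac{rP}{N\nu[\Omega]}\Bigr)^2+C_N(r+\diam\Omega)^2\|k_0\|_{L^{N/2,1}(\Mfd)}.
\]
Dividing by $r^2$ and letting $r\to\infty$ gives
\begin{equation}\label{iso2}
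\Theta^{2/N}\le\Bigl(\frac P{N\nu[\Omega]^{1-1/N}}\Bigr)^2+C_N\|k_0\|_{L^{N/2,1}(\Mfd)},
\end{equation}
which is the assertion.
\end{proof}

\section{Proof of Optimality}\label{examples}

The first two examples are warped products over $\mathbb S^{n-1}$. Let
\begin{equation}\label{warp}
g=dt^2+c^2\phi(t)^2g_{\mathbb S^{n-1}},\qquad\nu=\phi^{N-n}\vol_g ,
\end{equation}
where $c=1$ if $N=n$, and $c^2=(n-2)/(N-2)$ if $N>n\ge3$. The radial and tangential eigenvalues of $\Ric_{N,\nu}=\Ric-(N-n)\nabla^2\phi/\phi$ are
\[
-m\frac{\phi''}\phi\qquad\text{and}\qquad-\frac{\phi''}\phi+(N-2)\frac{1-\phi'^2}{\phi^2}.
\]
So $k_0=m(\phi'')_+/\phi$ wherever $|\phi'|\le1$. The push-forward of $\nu$ under $t$ is $\sigma\phi^mdt$ for a constant $\sigma>0$.

\begin{proof}[Proof of Thm.~\ref{optimal} i)]
If \eqref{flat} holds with a constant $C$, then so does \eqref{iso2}, by the proof above. It therefore suffices to test \eqref{iso2}.

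Let $\chi:\R\to[0,1]$ be smooth, with $\chi=1$ for $t\le-\epsilon$ and $\chi=0$ for $t\ge0$. Solve $\phi''=\chi\phi$ with $\phi=e^t$ for $t\le-\epsilon$. Then $\phi,\phi'\le e^t$ for $t\le0$, and for $t\ge0$ the slope $\phi'$ is a constant $\alpha\in[e^{-\epsilon},1]$. On $\R\times\mathbb S^{n-1}$, the metric \eqref{warp} is a cusp glued to a cone, and
\[
k_0=m\chi,\qquad\|k_0\|_{L^{N/2,1}(\Mfd)}\le m(\sigma/m)^{2/N},\qquad\Theta=\sigma\alpha^m/N .
\]
For $\Omega=\{-T-1<t<-T\}$ we have $P/\nu[\Omega]^{1-1/N}=O(e^{-mT/N})$. Letting $T\to\infty$ in \eqref{iso2} gives $C\ge\alpha^{2m/N}(m/N)^{2/N}/m$. As $\epsilon\to0$, this tends to $C_N$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{optimal} ii)]
Regard $f$ as a function of the radius. Its $L^{n/2,1}$ norm is a constant multiple of $\int_0^1tf(t)\,dt$, so this integral diverges. Choose $\chi\in C_c^\infty(0,1)$ with $0\le m\chi\le\epsilon f$ and $\int_0^1t\chi\,dt=\frac12$. Choose $\delta>0$ with $\chi=0$ on $(0,3\delta]$.

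Let $\phi''=\chi\phi$ for $t\ge\delta$, with $\phi=t/2$ on $[\delta,3\delta]$. On $[\delta/4,\delta]$ let $\phi$ be a concave smoothing of the corner of $\min\{t-\delta/4,\,t/2\}$. Then \eqref{warp} is a smooth complete metric on $\R^n$. For $t\ge\delta$, convexity gives $t/2\le\phi\le t\phi'$. Hence $\phi''\le t\chi\phi'$, and $\phi'\le\frac12e^{1/2}<1$. It follows that $k_0=m\chi$ and $\phi\le t$, which proves the bound on the distribution of $k_0$. For $t\ge1$ we have $\phi'\ge\frac12+\frac12\int t\chi=\frac34$. So $\phi\ge\frac t2+\frac18$ for $t\ge\frac32$.

Take $a=1$ and
\[
\Omega=\{\delta<t<3\delta\},\qquad u=(\delta^{-1}-1)\frac{t^2}2,\qquad E=\{\tfrac32\le t\le\tfrac52\}.
\]
The contact point for a vertex at height $t$ lies on the same meridian at height $\delta t$. So the data are admissible, $D\le3$, and $1+\Delta u/n=1/\delta$. Therefore
\[
\int_A\Bigl(1+\frac{\Delta u}n\Bigr)^nd\nu=\sigma\int_{3/2}^{5/2}\Bigl(\frac t2\Bigr)^mdt,\qquad\nu[E]\ge\sigma\int_{3/2}^{5/2}\Bigl(\frac t2+\frac18\Bigr)^mdt ,
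\]
and the excess is bounded below by a positive constant depending only on $n$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{optimal} iii)]
Fix a smooth $\psi:\R^{n-1}\to[0,1]$ with compact support in the open unit ball and $\psi(0)=1$. For small $s>0$ consider, on $\R\times\R^{n-1}$,
\[
g=f(x)^2dt^2+|dx|^2,\qquad f(x)=1-ns^2\sum_{p\in s\mathbb Z^{n-1}}\psi\Bigl(\frac{x-p}{s^2}\Bigr)\in[\tfrac12,1].
\]
Let $U$ be the union of the balls $\{|x-p|<s^2\}$. Below, $C$ is independent of $s$. Since $|\Ric|\le C|\nabla^2f|$, we have $k_0\le Cs^{-2}\mathbf 1_U(x)$.

These metrics are uniformly equivalent to the Euclidean one. So their heat kernels at time $\tau$ are at most $C\tau^{-n/2}e^{-|z-z'|^2/(C\tau)}$ (see \cite{SC}). Integrate over the $\R$ factor and over $\tau\in(0,1)$. As $n\ge4$, the Kato constant is at most
\[
Cs^{-2}\sup_x\int_U|x-x'|^{3-n}e^{-|x-x'|}dx'\le Cs^{-2}(s^4+s^{n-1}).
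\]
Here $s^4$ accounts for the boundedly many balls within distance $ns$ of $x$, and $s^{n-1}$, the order of the density of $U$, accounts for the others. The bound tends to $0$ with $s$.

Take $a=1$, $u=t$, $E=[0,1]^n$ and $\Omega=(-10,10)^n$. For $y\in E$,
\[
u(z)+\tfrac12\rho^2(z,y)\ge u(y)-|z-y|+\tfrac18|z-y|^2 .
\]
So contact points lie within Euclidean distance $8$ of $E$, and the data are admissible. Also $\Delta u=0$ and $D\le\sup|\nabla u|\le2$.

Suppose $(t,x)\in A$ with $x\notin U$. By Lem.~\ref{variation}, its vertex is $y=(t+1,x)$, at distance $1$. Choose a lattice point $p$ with $|p-x|^2\le ns^2/4$. The polygonal path from $(t,p)$ through $(t+\frac12,p)$ to $y$ has length at most
\[
\tfrac12(1-ns^2)+\tfrac12\sqrt{1+ns^2}<1 .
\]
As $(t,p)\in\Omega$ and $u(t,p)=u(t,x)$, this contradicts minimality. Thus $A\subset\Omega\cap(\R\times U)$, and
\[
\int_A\Bigl(1+\frac{\Delta u}n\Bigr)^nd\nu=\nu[A]\le Cs^{n-1},\qquad\text{whereas}\qquad\nu[E]\ge\tfrac12 .\qedhere
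\]
\end{proof}

\begin{proof}[Proof of Thm.~\ref{optimal} iv)]
Let $\Mfd$ be the product of $\R$, with coordinate $t$, and a flat $(n-1)$-torus of volume one. Take $a=1$, $u=t$, $\Omega=\{|t|<1\}$ and $E=\{1-\delta\le t\le1\}$, where $0<\delta<1$. Then
\[
A=\{-\delta\le t\le0\},\qquad\Gamma=\{-\delta\le t\le1\},\qquad D=1 .
\]
Let $V=h\psi(t)$, where $h>1$ is a constant, and $\psi\ge0$ and $\psi''+\omega^2\psi\ge0$ on $[-\delta,1]$. Then $k_0=h(-\psi'')_+\le\omega^2V$ on $\Gamma$, so $\Z_\omega\le2$. Moreover,
\[
I=\int_{-\delta}^0e^{-h(\psi+c\psi')}dt,\qquad\nu[E]=\int_{1-\delta}^1e^{-h\psi}dt .
\]

If $\omega\le\pi/2$, take $\psi=\cos\omega t$ and $\delta=1/h$. Up to factors bounded above and below as $h\to\infty$, we have $I=h^{-1}e^{-h}$ and $\nu[E]=h^{-1}e^{-h\cos\omega}$. Hence $\nu[E]/I^\theta\to\infty$ whenever $\theta>\cos\omega$.

If $\omega>\pi/2$, the function $\mathbf 1_{\{|t|\le\pi/(2\omega)\}}\cos\omega t$ satisfies $\psi''+\omega^2\psi\ge0$ in distributions. Let $\psi$ be an even mollification of it, supported in $(-1,1)$. Since $\psi(0)>0$ and $\psi'(0)=0$, we can fix $\delta$ so that $\psi+c\psi'>0$ on $[-\delta,0]$ and $\psi=0$ on $[1-\delta,1]$. Then $\nu[E]=\delta$, while $I\to0$ as $h\to\infty$.
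\end{proof}

\end{document}
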